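# Bargmann–Fock sheaves without analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Leung and Li showed that the Bargmann–Fock sheaf of a real analytic Kähler manifold is a module over a certain algebra of real analytic functions. We remove the analyticity hypothesis on the metric and the star product, and determine exactly which functions act. The resulting algebra is strictly larger than theirs even in the analytic case. We also prove that this action cannot be extended to all smooth functions, even after enlarging the module. However, the *tempered* flat sections of the same connection do form a module over the whole smooth deformation quantization.

## 1. Introduction

### Known results

Let $X$ be a Kähler manifold of dimension $n\ge1$ with a star product $\star$ of Wick type. Extending Fedosov's method [10], Chan, Leung and Li [2, 3] constructed a flat connection $D_B$ on a bundle of Fock spaces over $X$. Its flat sections are sums of terms $Ae^{\beta/\hbar}$. Those for which the linear part of $\beta$ has norm less than $r(x)$ at each $x$ form the *Bargmann–Fock sheaf* $\mathcal F_r$. A function $f$ should act through its Fedosov series $O_f$, but this involves infinite sums.

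**Theorem** ([3, Theorem 1.1]). *Suppose the Karabegov form of $\star$ is real analytic, and let $r(x)$ be its radius of convergence in Kähler normal coordinates at $x$. Then $\mathcal F_r$ is a module over the sheaf $\mathcal C_r$ of formal real analytic functions whose radius of convergence at each $x$ is at least $r(x)$.*

They also show that the stalk at $x$ contains the convergent part of the formal Toeplitz representation $H_x$ of [1].

For non-analytic metrics, an action is known for *quantizable functions*, whose Fedosov series are polynomial in the antiholomorphic variables [4, 17]. The following results are also related.

- Every deformation quantization receives a morphism from a holomorphic quantization of some complexification [16].
- Holomorphic quantizations act on WKB functions and have modules along Lagrangians [7, 12, 14].
- Analytic Toeplitz operators act on complex Lagrangian states [8].
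- On compact prequantized manifolds, Toeplitz operators act on holomorphic sections modulo $O(k^{-\infty})$, also microlocally [6, 18]. They can be expanded in differential operators built from $O_f$ [5].

To my knowledge, none of these determines which functions act on $\mathcal F_r$, or proves the theorem above for smooth metrics.

### New results

From now on $X$ is **any** $C^\infty$ Kähler manifold, $\star$ is **any** star product of Wick type, and $r:X\to(0,\infty]$ is any lower semicontinuous function.

For a local Kähler potential $\rho_0$, put $\xi_j=\partial\rho_0/\partial z^j$. Let $\pi:Y\to X$ be the bundle of $(1,0)$-covectors $v=v_jdz^j$, with the complex structure given by the coordinates
$$(z,\zeta),\qquad \zeta=\xi+v .$$
This is the twisted cotangent bundle (see [9]). It does not depend on the choices, and its zero section $X$ is totally real. Put $\Omega_r=\{(x,v):|v|<r(x)\}$.

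Let $\mathcal O_r(V)$ be the space of smooth functions on $V\subset X$ that extend holomorphically to $\Omega_r\cap\pi^{-1}V$. Let $\mathcal A_r\subset C^\infty_X[[\hbar]]$ be the sheaf of **all** functions that act on $\mathcal F_r$. Here only pointwise convergence of the Fedosov series to a flat section is required; see §2.

**Theorem A.**

1. $\mathcal A_r$ is a sheaf of $\star$-subalgebras, and $\mathcal F_r$ is a faithful $\mathcal A_r$-module.
2. On each chart there is an explicit series of differential operators $Q=1+\hbar Q_1+\cdots$, independent of $r$, such that
$$\mathcal A_r=Q\big(\mathcal O_r[[\hbar]]\big).$$
3. $\mathcal A_r$ contains all formal quantizable functions. Under the hypotheses of [3], it strictly contains $\mathcal C_r$.
4. For some continuous $r>0$, the algebra of global sections $\mathcal A_r(X)$ is dense in $C^\infty(X)[[\hbar]]$, for the product of the $C^\infty$ topologies.
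5. $\mathcal F_r$ has no $\mathcal A_r$-linear embedding into a sheaf of $(C^\infty_X[[\hbar]],\star)$-modules.

By (5), reaching all smooth functions requires a different sheaf. We keep the connection $D_B$ and replace formal exponentials by families of functions of tempered growth in $\hbar$, modulo $O(\hbar^\infty)$. Let $\mathcal M$ be the resulting sheaf of flat sections (§4).

**Theorem B.**

1. For every $f\in C^\infty_X[[\hbar]]$ and $\Psi\in\mathcal M$, the series $O_f\Psi$ converges in the filtration by order in $\hbar$. This makes $\mathcal M$ a faithful module over the whole sheaf $(C^\infty_X[[\hbar]],\star)$.
2. The entire representation $H_x$ embeds in the stalk $\mathcal M_x$, for every $x$.
3. On tempered terms of $\mathcal F_r$, the action of $\mathcal A_r$ agrees with that of Theorem A.
4. Suppose $X$ is compact with prequantum line bundle $L$, and $\star$ is the Berezin–Toeplitz product. Then, with $\hbar=1/k$,
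$$\Gamma(X,\mathcal M)=\frac{\{(s_k)\in\prod_kH^0(X,L^k):\ \|s_k\|=O(k^N)\text{ for some }N\}}{\{(s_k):\ \|s_k\|=O(k^{-\infty})\}},$$
and $f\in C^\infty(X)$ acts by the Toeplitz operators $T_{f,k}$.

The sheaf $\mathcal M$ is an ordinary sheaf in the prequantized Berezin–Toeplitz case. In general it is twisted by a cocycle of scalars. An untwisted version of infinite multiplicity, satisfying (1) and (2), exists on every $X$. Part (4) is a comparison with the known compact theory. Parts (1)–(3) use no compactness, integrality or Bergman kernel.

## 2. Setting and normal forms

### The construction of Chan, Leung and Li

Let $y^i$ be the fibre coordinates associated with $z^i$. Put $g_{i\bar j}=\partial_i\partial_{\bar j}\rho_0$ and $p_i=g_{i\bar j}\bar y^j$. The Fock and Weyl bundles have local sections
$$\mathcal H=C^\infty[[y,\hbar]],\qquad \mathcal W=C^\infty[[y,p,\hbar]].$$
The monomial $p^Jy^I$ acts on $\mathcal H$ as $(\hbar\partial_y)^J\circ y^I$. This action is faithful, and products in $\mathcal W$ are compositions. We put $\deg y=\deg p=1$ and $\deg\hbar=2$. The symbol map $\sigma$ sets $y=p=0$ in the ordering $p^Jy^I$.

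We use the following facts from [2] and [3, §§2–3], which do not involve analyticity. Here $\nabla$ is the Levi-Civita connection.

**(F1)** There is a flat connection $D_F=\nabla+\hbar^{-1}[\gamma,\cdot\,]$ on $\mathcal W$. The one-form $\gamma$ has degree at most one in $p$, and $\gamma^{1,0}=-p_idz^i$. Every monomial of $\gamma^{0,1}$ contains more $y$'s than $p$'s. Each $f\in C^\infty[[\hbar]]$ is the symbol of a unique flat section $O_f$, and $O_{f\star f'}=O_fO_{f'}$.

**(F2)** On $\mathcal H\subset\mathcal W$, the connection $D_F$ restricts to Kapranov's connection $D_K$. For holomorphic $a$,
$$O_a=\sum_m\frac1{m!}(\nabla^{1,0})^ma\,(y,\dots,y).$$

**(F3)** Let $\rho=\rho_0+\hbar\rho_1+\cdots$ be a local potential of the Karabegov form, corrected by $\hbar$ times the Ricci form as in [3]. For the Berezin–Toeplitz product one can take $\rho=\rho_0$. The connection
$$D_B=\nabla+\hbar^{-1}(\gamma-\partial\rho)$$
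on $\mathcal H[\hbar^{-1}]$ is flat, and $[D_B,O]=D_FO$ for $O\in\mathcal W$.

A *chart* includes a choice of $\rho$. Two choices $\rho,\rho'$ are related by multiplication by $e^{h/\hbar}$, where $h\in\mathcal O[[\hbar]]$ and $dh=\partial(\rho-\rho')$. This factor commutes with $\mathcal W$. The representation $H_x$ is the fibre $\mathbb C[[y,\hbar]]$ of $\mathcal H$, on which $f$ acts by $O_f(x)$; see [3, §4].

The connection $D_B$ also acts on finite sums of *terms* $Ae^{\beta/\hbar}$ with $A,\beta\in\mathcal H$. The exponentials are independent symbols, with $\beta$ taken modulo $\mathbb C[[\hbar]]$. A germ with distinct exponents is flat exactly when each of its terms is flat. Let $v(\beta)=\partial_y\beta|_{y=\hbar=0}$, viewed as a covector. The germs of $\mathcal F_r$ are the finite sums of flat terms with $|v(\beta)|<r$.

Let $O_f^{[m]}$ be the part of $O_f$ of degree $m$ in $p$, and write
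$$O_f^{[m]}(Ae^{\beta/\hbar})=A_me^{\beta/\hbar}.$$

**Definition.** A function $f\in C^\infty(V)[[\hbar]]$ *acts on $\mathcal F_r$* if the following holds for every flat term with $|v(\beta)|<r$ on an open subset of $V$. The series $\sum_mA_m$ converges coefficientwise at each point to a section $A'$ of $\mathcal H$, and $A'e^{\beta/\hbar}$ is flat. These functions form $\mathcal A_r(V)$.

### The connection in jet coordinates

Fix a chart and put $t^i=O_{z^i}-z^i=y^i+O(y^2)$. We can expand sections of $\mathcal H$ in $t$ instead of $y$. Since $D_K$ is a derivation and $D_Kt^i=-dz^i$,
$$D_K=d-dz^i\,\partial_{t^i},\tag{1}$$
where $d$ differentiates the coefficients of the $t$-expansion.

Write $a(z+t)=\sum_I\partial_z^Ia\;t^I/I!$. By (1), the $D_K$-flat sections are exactly the series $a(z+t)$ with $a\in\mathcal O[[\hbar]]$. Put
$$b=\sum_{I\ne0}\frac{\partial_z^I\rho}{I!}\,t^I .$$

**Lemma 1.** $D_B=D_K+\hbar^{-1}(D_Kb)=e^{-b/\hbar}D_Ke^{b/\hbar}$.

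For the Berezin–Toeplitz product, compare [3, Appendix B].

*Proof.* Since $\gamma$ is a first order operator in $y$, we have $D_B=D_K+\hbar^{-1}\theta$, where $\theta=\gamma(1)-\partial\rho$. Flatness gives $D_K\theta=0$. By (F1), $\theta^{1,0}=-\partial\rho$ and $\theta^{0,1}|_{y=0}=0$. By (1), $D_Kb$ has the same three properties.

Hence $\eta=\theta-D_Kb=\sum\eta_It^I$ is a $D_K$-closed $(0,1)$-form with $\eta_0=0$. The $(1,1)$-part of $D_K\eta=0$ reads
$$\partial\eta_I=\sum_i(I_i+1)\,dz^i\wedge\eta_{I+e_i}.$$
Induction on $|I|$ gives $\eta=0$. ∎

For $a\in\mathcal O[[\hbar]]$ and $\varphi\in\mathcal O$, Lemma 1 gives a flat term
$$\Psi_{a,\varphi}=a(z+t)\,e^{(\varphi(z+t)-b)/\hbar},\qquad v=\partial_z\varphi-\xi .$$
It lies in $\mathcal F_r$ exactly where the graph $\zeta=\partial_z\varphi$ lies in $\Omega_r$.

**Lemma 2.** On a connected open subset of a chart, every nonzero flat term has the form $(e^{-u}\cdot e^{\hbar u/\hbar})\,\Psi_{a,\varphi}$ with $u\in\mathcal H$.

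*Proof.* Write $\beta+b=\psi+\hbar u$ with $\psi$ independent of $\hbar$, and put $B=Ae^u=\sum\hbar^kB_k$. Flatness means
$$\hbar D_KB+B\,D_K\psi=0.$$
The ring $\mathbb C[[y]]$ has no zero divisors. So on the open set where $D_K\psi\ne0$, we obtain successively $B_0=B_1=\dots=0$. Thus $B\,D_K\psi=0$ everywhere, and hence $D_KB=0$.

Therefore $B=a(z+t)$ with $a\ne0$ holomorphic. This cannot vanish on a nonempty open set, so $D_K\psi=0$ and $\psi=\varphi(z+t)$. ∎

The factor $e^{-u}\cdot e^{\hbar u/\hbar}$ appears only because exponentials are treated as symbols. It commutes with $y$, $p$ and $D_B$, and it does not change $v$. We therefore omit it.

### The operator $Q$

The forms $dz^i,d\xi_j$ are a frame of the complexified cotangent bundle of $X$. The dual vector fields $Z_i,\Xi^j$ commute, because these forms are closed. The use of $(z,\partial\rho)$ as canonical variables goes back to Karabegov [11]. Put
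$$F\#G=\sum_J\frac{\hbar^{|J|}}{J!}\,\Xi^JF\;Z^JG .$$
If $F\in\mathcal O_r$, the chain rule shows that $Z_i,\Xi^j$ correspond to $\partial_{z^i},\partial_{\zeta_j}$ on the extension. In particular the extension is unique, and we also denote it by $F$. Moreover, $\mathcal O_r[[\hbar]]$ is closed under $\#$.

Define
$$P_j=\hbar\,\partial_{t^j}+\partial_{t^j}b\ \in\mathcal W .$$
This element has degree at most one in $p$. It satisfies
$$[P_i,P_j]=0,\qquad [P_j,t^i]=\hbar\delta^i_j,\qquad P_j\equiv\xi_j+p_j \pmod{(y,\hbar)} .$$
For $F\in C^\infty[[\hbar]]$, set
$$\widehat F=\sum_{I,J}\frac{Z^I\Xi^JF}{I!\,J!}\;t^I(P-\xi)^J,\qquad QF=\sigma(\widehat F).\tag{2}$$

**Lemma 3.** We have $Q=1+\hbar Q_1+\cdots$, where the $Q_k$ are differential operators. Their coefficients are polynomials in the $g^{i\bar j}$ and in derivatives of the $\rho_l$. Moreover,
$$O_{QF}=\widehat F,\qquad Q(F\#G)=QF\star QG .$$

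*Proof.* The $(I,J)$ term of (2) has degree at least $|I|+|J|$. So the series converges in $\mathcal W$, and the symbol of that term is divisible by $\hbar^{\lceil(|I|+|J|)/2\rceil}$. Together with the formula for $t$ from (F2), this proves the first two assertions.

By (1) and Lemma 1, $[D_B,P_j]=0$, so $D_FP_j=0$. Thus
$$D_Ft^i=-dz^i,\qquad D_F(P_j-\xi_j)=-d\xi_j .$$
For every function $G$ we have $dG=Z_iG\,dz^i+\Xi^jG\,d\xi_j$. Hence the series $D_F\widehat F$ telescopes to zero, and $\widehat F=O_{QF}$.

Finally, $t$ and $P-\xi$ satisfy the canonical commutation relations. The product $\#$ is the Leibniz composition rule for symbols in the ordering used in (2). So $\widehat F\widehat G=\widehat{F\#G}$. ∎

## 3. Proof of Theorem A

### Step 1: every element of $Q(\mathcal O_r[[\hbar]])$ acts

Let $f=QF$ with $F\in\mathcal O_r(V)[[\hbar]]$. Fix $x\in V$ and let $B$ be the ball $\{|v|<r(x)\}$. For $v\in B$, put $\zeta=\xi(x)+v$ and $q=p-v$. Since $P$ is polynomial in $p$, it can be rewritten in terms of $q$, and $P-\zeta\equiv q$ modulo $(y,\hbar)$. So
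$$\widehat F_v=\sum_{I,J}\frac{\partial_z^I\partial_\zeta^JF(z,\zeta)}{I!\,J!}\;t^I(P-\zeta)^J\tag{3}$$
is a well-defined element of the Weyl algebra $\mathcal O(B)[[y,q,\hbar]]$. At $v=0$ it equals $O_f(x)$. As in Lemma 3,
$$\widehat F_v\,\widehat G_v=(\widehat{F\#G})_v.\tag{4}$$

The derivation $\partial_{v_j}-\partial_{q_j}$ kills $y$ and $p$, hence also $t$ and $P$. It sends $\zeta_l$ to $\delta_{jl}$. It therefore kills (3), again by telescoping. This means that there are functions $c_{kI}\in\mathcal O(B)$ with
$$\widehat F_v=\sum_{k,I,K}\hbar^k\,\frac{\partial^Kc_{kI}(v)}{K!}\;q^Ky^I .\tag{5}$$

Taking $v=0$ shows that the coefficient of $\hbar^ky^I$ in $O_f(x)$ is the Taylor series of $c_{kI}(p)$. Consequently, the partial sum $\sum_{l\le m}O_f^{[l]}(x)$ is given by (5) with each $c_{kI}$ replaced by its Taylor polynomial of degree $m$. These polynomials converge to $c_{kI}$ on $B$, with all derivatives.

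Now apply the partial sums to $\Psi_{a,\varphi}\in\mathcal F_r$, taking $v=\partial_z\varphi(x)-\xi(x)$. On amplitudes, $q_j$ acts as $\hbar\partial_{y^j}+\partial_{y^j}\beta-v_j$, which raises the degree by at least one. So each coefficient of the result involves only finitely many triples $(k,I,K)$. The Fedosov series therefore converges at $x$, and its sum is $\widehat F_v\Psi_{a,\varphi}$.

On amplitudes, $P_j-\zeta_j$ acts as
$$\Lambda_j=\hbar\partial_{t^j}+\partial_j\varphi(z+t)-\partial_j\varphi(z).$$
Letting $x$ vary, we find that the sum has amplitude
$$A'=\sum_{I,J}\frac{(\partial_z^I\partial_\zeta^JF)(z,\partial_z\varphi(z))}{I!\,J!}\;t^I\Lambda^J a(z+t)\ \in\mathcal H .$$
We have $[D_K,t^i]=-dz^i$ and $[D_K,\Lambda_j]=-d(\partial_j\varphi)$. So $D_KA'=0$ by the same telescoping. Thus $f$ acts, and $f\cdot\Psi_{a,\varphi}=\Psi_{a',\varphi}$, where
$$a'=\sum_K\frac{\partial_\zeta^KF(z,\partial_z\varphi)}{K!}\,a_K,\qquad a_K=\Lambda^Ka(z+t)\big|_{t=0}\in\hbar^{\lceil |K|/2\rceil}\mathcal O[[\hbar]].\tag{6}$$
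This is the classical formula for the action of a pseudodifferential operator on a WKB function [14].

### Step 2: no other function acts

Let $f\in\mathcal A_r(V)$ and write $Q^{-1}f=F_0+\hbar F_1+\cdots$. By (2),
$$O_f\equiv\sum_J\Xi^JF_0\,\frac{p^J}{J!}\pmod{(y,\hbar)}.$$
So the coefficient of $\hbar^0y^0$ in the amplitude of $f\cdot\Psi_{1,\varphi}$ at $x$ is
$$G(x,v)=\sum_{m\ge0}\ \sum_{|J|=m}\Xi^JF_0(x)\,\frac{v^J}{J!},\qquad v=\partial_z\varphi(x)-\xi(x).$$
Every point of $\Omega_r\cap\pi^{-1}V$ lies on a local graph $\zeta=\partial_z\varphi$ contained in $\Omega_r$. Hence $G$ is defined on that whole set, and $G(x,0)=F_0(x)$.

Flatness of $f\cdot\Psi_{1,\varphi}$ shows that $G$ is holomorphic along each such graph. Take
$$\varphi=c\cdot z\qquad\text{and}\qquad\varphi=c\cdot z+\tfrac12\sum_i(z^i)^2 .$$
Then $G$ is holomorphic along all slices $\zeta=c$ and all slices $\zeta-z=c$. It is thus separately holomorphic in the coordinates $(\zeta,\zeta-z)$. By Hartogs' theorem, which needs no continuity assumption, $G$ is holomorphic. So $F_0\in\mathcal O_r(V)$.

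By Step 1, $QF_0$ acts, and therefore so does $(f-QF_0)/\hbar$. Induction gives $F_k\in\mathcal O_r(V)$ for all $k$. This proves (2).

Part (2), Lemma 3 and (4) show that $\mathcal A_r$ is an algebra and $\mathcal F_r$ is a module. If $QF$ acts by zero, then (6) shows that the lowest coefficient of $F$ vanishes on every graph. Hence $F=0$. This proves (1).

*Remark.* Step 2 uses only the linearity of summation. So Abel summation, or any other linear method extending ordinary convergence, gives the same algebra.

### Step 3: comparison with the known algebras

For a quantizable function the series $\sum A_m$ is finite, and flatness follows from (F3).

Now assume the hypotheses of [3] and let $f\in\mathcal C_r$. Fix $x$ and constants $0<r_1<r_2<r(x)$. Take Kähler normal coordinates at $x$. Then $\rho_0$ is $|z|^2$ plus terms of degree at least two in both $z$ and $\bar z$.

Replace $\bar z$ by an independent variable $z'$. For small $\delta$, all coefficients of $f$ and of the Karabegov form are holomorphic on
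$$D=\{|z|<\delta\}\times\{|z'|<r_2\}.$$
So are the potentials obtained by termwise integration. Since $g_{i\bar j}(0,z')=\delta_{ij}$, we may shrink $\delta$ so that $g^{i\bar j}$ and $\log\det g$ are holomorphic on $D$. Then so are all the $\rho_k$. By Lemma 3, so are all coefficients of $F=Q^{-1}f$.

The map $\kappa(z,z')=(z,\partial_z\rho_0(z,z'))$ fixes $\{z=0\}$ pointwise and has invertible Jacobian there. It therefore has a holomorphic inverse on a neighbourhood of the compact set $\{0\}\times\{|\zeta|\le r_1\}$. This neighbourhood contains $\Omega_{r_1}\cap\pi^{-1}V$ for a small open set $V\ni x$. Since $\kappa(z,\bar z)=(z,\xi)$, the series $F\circ\kappa^{-1}$ extends $F|_V$. Hence $f\in\mathcal A_{r_1}(V)$.

Every germ of $\mathcal F_r$ at $x$ belongs to $\mathcal F_{r_1}$ for some $r_1<r(x)$. So $\mathcal C_r\subset\mathcal A_r$. A holomorphic germ at $x$ with radius of convergence less than $r(x)$ lies in $\mathcal A_r$ but not in $\mathcal C_r$. This proves (3).

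### Step 4: global density

We use the theorem of Range and Siu [13]: *a $C^\infty$ totally real submanifold $M$ of a complex manifold has a Stein open neighbourhood $\Sigma$ such that $\mathcal O(\Sigma)|_M$ is dense in $C^\infty(M)$.* Apply it to $X\subset Y$, and choose a continuous $r>0$ with $\Omega_r\subset\Sigma$.

Cover $X$ by charts $U_\mu$ with operators $Q^\mu$, and put $T_{\mu\nu}=(Q^\mu)^{-1}Q^\nu=1+O(\hbar)$. By (2) with $r=\infty$, this series preserves $\mathcal O_\infty[[\hbar]]$. Write one of its $\hbar$-coefficients as a finite sum $\sum c_{IJ}Z^I\Xi^J$. Applying it to the monomials $z^I\xi^J$ shows inductively that $c_{IJ}\in\mathcal O_\infty$. So $T_{\mu\nu}$ extends uniquely to a series of holomorphic differential operators on $\pi^{-1}(U_\mu\cap U_\nu)$. By uniqueness, the extensions satisfy $T_{\lambda\mu}T_{\mu\nu}=T_{\lambda\nu}$.

Given $F_0\in\mathcal O(\Sigma)$, start with $F^\mu=F_0$ on $\Sigma\cap\pi^{-1}U_\mu$. Suppose that
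$$F^\mu-T_{\mu\nu}F^\nu=\hbar^kc_{\mu\nu}+O(\hbar^{k+1}),\qquad k\ge1 .$$
Then $(c_{\mu\nu})$ is a holomorphic cocycle on $\Sigma$. The first Cousin problem is solvable on a Stein manifold, so $c_{\mu\nu}=c_\mu-c_\nu$. Replace $F^\mu$ by $F^\mu-\hbar^kc_\mu$ and continue. In the limit, the functions $Q^\mu F^\mu$ glue to an element of $\mathcal A_r(X)$ with leading term $F_0|_X$.

So the leading terms of $\mathcal A_r(X)$ are dense in $C^\infty(X)$. We can then approximate any finite number of coefficients of a given series, one after another, by sums $\sum\hbar^jf^{(j)}$ with $f^{(j)}\in\mathcal A_r(X)$. This proves (4).

*Remark.* Global density fails for quantizable functions. The leading term of such a function is polynomial on the fibres of $Y$, and its top part is a holomorphic section of $\operatorname{Sym}^mTX$. On a compact curve of genus at least two, it follows that all global formal quantizable functions are constant.

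### Step 5: the obstruction

Choose $c\in\mathbb C^n$ with $0<|c-\xi(x)|<r(x)$, and an index $j$ with $c_j\neq\xi_j(x)$. The function $f=Q(\xi_j-c_j)\in\mathcal A_r$ has $O_f=P_j-c_j$. It therefore kills the nonzero germ $\Psi_{1,c\cdot z}\in(\mathcal F_r)_x$.

The leading term of $f$ does not vanish at $x$, so $f$ is $\star$-invertible in $C^\infty[[\hbar]]$ near $x$. Hence every $\mathcal A_r$-linear map to a $C^\infty_X[[\hbar]]$-module kills this germ. This proves (5). ∎

## 4. The tempered sheaf and the proof of Theorem B

### Definition of $\mathcal M$

Let $\hbar$ range over a subset of $(0,1]$ accumulating at $0$. In a chart put $w=e^{-\rho_0/2\hbar}$. Let $S^N(V)$ consist of the families $s=(s_\hbar)$ of smooth functions on $V$ such that, for every $\alpha$,
$$w\,\hbar^{|\alpha|}\,\partial_{z,\bar z}^\alpha s=O(\hbar^N)\quad\text{locally uniformly as }\hbar\to0.$$
Put $S^\infty=\bigcap_NS^N$. A family is *tempered* if it lies locally in some $S^N$.

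Let $\mathcal G(V)$ be the space of tempered families modulo $S^\infty(V)$. This is a weighted version of Colombeau's construction [19]. Partitions of unity show that $\mathcal G$ is a sheaf.

If $s_j\in S^{N_j}(V)$ and $N_j\to\infty$, then $\sum s_j$ has a unique asymptotic sum in $\mathcal G(V)$. As in Borel's lemma, it is represented by $\sum_j\mathbf 1_{\hbar<\epsilon_j}s_j$, with $\epsilon_j\to0$ fast enough. Thus $\mathcal G$ is a module over $C^\infty[[\hbar]][\hbar^{-1}]$ under pointwise multiplication, compatibly with differentiation.

Each $y$-coefficient of $D_B\Psi$ involves finitely many coefficients of $\Psi$. So we may define
$$\mathcal M=\mathcal M_\rho=\{\Psi\in\mathcal G[[y]]:D_B\Psi=0\}.$$

Since $b|_{y=0}=0$, the expression $e^{-b/\hbar}$ is now an actual power series in $y$. By Lemma 1 and (1), the sections of $\mathcal M$ are exactly
$$\Psi_s=e^{-b/\hbar}\,s(z+t),\qquad s\in\mathcal G,\quad\bar\partial s=0\text{ in }\mathcal G.$$
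We identify $\Psi_s$ with $s=\Psi_s|_{y=0}$.

For two potentials $\rho,\rho'$, normalize $h$ by $2\operatorname{Re}h_0=\rho_0-\rho_0'$. Multiplication by $e^{h/\hbar}$ identifies their spaces $S^N$, and gives an isomorphism $\mathcal M_{\rho'}\to\mathcal M_\rho$. On triple overlaps of a good cover, these isomorphisms compose to constants. This is the twisting mentioned in §1.

In the prequantized Berezin–Toeplitz case, we take $\hbar=1/k$ and use the transition functions of $L^k$, so there is no twisting. On any $X$, the presheaf $V\mapsto\bigoplus_\rho\mathcal M_\rho(V)$, summed over all potentials on $V$, generates an ordinary sheaf. Parts (1) and (2) pass to it summand by summand.

### Flat sections satisfy automatic bounds

Let $\mathcal E^N(V)$ be the space of series $\sum\Psi_Iy^I$ with $\Psi_I\in S^{N-|I|/2}(V)/S^\infty(V)$. The following lemma takes the place of analyticity.

**Lemma 4.** Let $s$ be a family of smooth functions with $\bar\partial s\in S^\infty(V)$ and $w|s|=O(\hbar^N)$ locally uniformly. Then $s\in S^N(V)$ and $\Psi_s\in\mathcal E^N(V)$. Moreover,
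$$s_J:=(\hbar\partial_t-\xi)^Js(z+t)\big|_{t=0}\in S^{N+|J|/2}(V).$$

*Proof.* Write $e^{-\xi\cdot t/\hbar}s(z+t)=\sum u_It^I$. For $x$ in a compact set and $|\tau|\le1$, put
$$\psi(\tau)=w(x)\,e^{-\xi(x)\cdot\tau/\sqrt\hbar}\;s(x+\sqrt\hbar\,\tau).$$
Taylor's formula gives
$$\rho_0(x+\sqrt\hbar\,\tau)=\rho_0(x)+2\sqrt\hbar\,\operatorname{Re}(\xi(x)\cdot\tau)+O(\hbar).$$
Hence $\psi=O(\hbar^N)$, and $\bar\partial\psi=O(\hbar^\infty)$ with all derivatives. The Bochner–Martinelli formula, applied to $\psi$ times a cutoff, gives
$$|\partial_\tau^I\psi(0)|\le C_I\big(\sup|\psi|+\|\bar\partial\psi\|_{C^{|I|}}\big).$$
Since $\partial^I_\tau\psi(0)=I!\,\hbar^{|I|/2}w(x)u_I(x)$, we get $w|u_I|=O(\hbar^{N-|I|/2})$.

Differentiating the definition of $u_I$ gives, modulo $S^\infty$,
$$\hbar\,du_I=\sum_i\big(\hbar(I_i+1)u_{I+e_i}+\xi_iu_I\big)dz^i-\sum_ju_{I-e_j}\,d\xi_j .$$
Induction on the number of derivatives, for all $I$ at once, now gives $u_I\in S^{N-|I|/2}$. This proves the claims for $s=u_0$ and $s_J=J!\,\hbar^{|J|}u_J$.

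Finally,
$$\Psi_s=e^{-(b-\xi\cdot t)/\hbar}\sum u_It^I .$$
Since $b-\xi\cdot t=O(t^2)+O(\hbar t)$, the $t^I$-coefficient of the first factor lies in $\hbar^{-\lfloor|I|/2\rfloor}C^\infty[[\hbar]]$. So multiplication by this factor preserves the bounds. The substitution $t=y+O(y^2)$ also preserves them. ∎

In particular, a section of $\mathcal M$ with $w|s|=O(\hbar^\infty)$ is zero.

### The module structure

Both $y^i$ and $p_i=\hbar\partial_{y^i}$ map $\mathcal E^N$ to $\mathcal E^{N+1/2}$. So a Weyl monomial of degree $m$ with smooth coefficient maps $\mathcal E^N$ to $\mathcal E^{N+m/2}$.

The filtration $\mathcal E^\bullet(V)$ is separated, and it is complete by asymptotic summation. Therefore the action of Weyl polynomials extends by continuity to an associative action of all of $\mathcal W(V)$ on $\mathcal E^N(V)$.

The operator $\hbar D_B$ preserves this filtration, and $D_F$ lowers degree by at most one. So the identity $[D_B,O]=D_FO$ also extends by continuity. By Lemma 4, every section $\Psi$ of $\mathcal M$ lies locally in some $\mathcal E^N$. Hence $O_f\Psi$ is defined and flat for every $f\in C^\infty[[\hbar]]$, and
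$$O_f(O_{f'}\Psi)=O_{f\star f'}\Psi.$$
The construction commutes with restrictions and changes of chart. This proves (1), apart from faithfulness.

Setting $y=0$ and using (2), we get the explicit asymptotic series
$$(QF)\cdot s=\sum_J\frac{\Xi^JF}{J!}\;s_J.\tag{7}$$
In particular, $Qz^i$ acts as $z^i$, and $Q\xi_j$ acts as $\hbar\partial_{z^j}$.

### The embedding of $H_x$

Centre the coordinates at $x$. For $A\in H_x=\mathbb C[[t,\hbar]]$, choose a smooth function $\tilde A(z,\bar z,\hbar)$ whose Taylor series at the origin is $A(z,\hbar)$. Choose $\tilde b$ in the same way for the value of $b$ at $x$. Put
$$E=e^{(\tilde b+\rho_0(x)/2)/\hbar}.$$
On a fixed neighbourhood of $x$ we have $w|E|\le Ce^{-c|z|^2/\hbar}$ with $c>0$. So
$$(|z|+\sqrt\hbar)^m\,w|E|=O(\hbar^{m/2})\quad\text{for all }m.\tag{8}$$

The function $\hbar\bar\partial\tilde A+\tilde A\,\bar\partial\tilde b$ vanishes to infinite order at the origin. By (8), $\bar\partial(\tilde AE)\in S^\infty$. Thus $\iota(A)=\tilde AE$ is a section of $\mathcal M$. By (8) again, it is independent of the choice of $\tilde A$.

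Suppose the lowest homogeneous part $A^{(m)}$ of $A\neq 0$ has degree $m$. Then
$$\hbar^{-m/2}\,\big(w|\iota(A)|\big)(\sqrt\hbar\,\tau)\longrightarrow|A^{(m)}(\tau,1)|\;e^{-g_{i\bar j}(x)\tau^i\bar\tau^j/2}.$$
The limit is not identically zero, so $\iota:H_x\to\mathcal M_x$ is injective.

It remains to prove that
$$(QF)\cdot\iota(A)=\iota(\widehat F(x)A).\tag{9}$$
For $F=z^i$ and $F=\xi_j$, this says $z^i\iota(A)=\iota(t^iA)$ and $\hbar\partial_{z^j}\iota(A)=\iota(P_jA)$. Both are immediate. By multiplicativity, (9) holds for all polynomials $F$ in $z,\xi,\hbar$.

Given a general $F$ and an integer $m$, subtract such a polynomial so that $F_k=O(|z|^{2m})$ for $k<m$. This is possible because $dz,d\xi$ form a frame. Then $\widehat F(x)$ has degree at least $2m$. By (8), the right side of (9) has weighted size $O(\hbar^m)$.

For the left side, use (7). The terms with $|J|\ge m$ have weighted size $O(\hbar^{m/2})$ by Lemma 4. For $|J|<m$, we have $\Xi^JF=O(|z|^m+\hbar^m)$, and $s_J$ is $E$ times a bounded function. So these terms also have weighted size $O(\hbar^{m/2})$, by (8).

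Since $m$ is arbitrary, (9) follows. This proves (2).

If $f$ acts by zero on $\mathcal M|_V$, then (2) shows that $O_f(x)$ kills $H_x$ for every $x\in V$. Hence $f=0$, which completes (1).

### Agreement of the two actions

We call $\Psi_{a,\varphi}\in\mathcal F_r(V)$ *tempered* if $\Delta:=\rho_0-2\operatorname{Re}\varphi\ge0$ on $V$. In that case $s=ae^{\varphi/\hbar}$ is a section of $\mathcal M$. Part (3) asserts that
$$(QF)\cdot s=a'e^{\varphi/\hbar}\qquad\text{for }F\in\mathcal O_r(V)[[\hbar]],$$
with $a'$ given by (6).

Put $v=\partial_z\varphi-\xi$. Then $s_J=e^{\varphi/\hbar}(\Lambda+v)^Ja(z+t)|_{t=0}$. So the terms of (7) with $|J|<m$ add up to
$$e^{\varphi/\hbar}\sum_{|K|+|I|<m}\frac{\Xi^{K+I}F}{K!\,I!}\;v^I\,a_K .$$
By Taylor's formula in $\zeta$, this amplitude differs from $a'$ by $O((|v|+\sqrt\hbar)^m)$.

Now $v=-\partial_z\Delta$ and $\Delta\ge0$, so $|v|^2\le C\Delta$ on compact sets. Also $w|e^{\varphi/\hbar}|=e^{-\Delta/2\hbar}$. The difference therefore has weighted size $O(\hbar^{m/2})$. So does the tail of (7), by Lemma 4. Letting $m\to\infty$ proves (3).

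### Toeplitz operators

Let $X$ be compact and prequantized, with local frames $e$ of $L$ satisfying $|e|^2=e^{-\rho_0}$. Let $\Pi_k$ be the orthogonal projection onto $H^0(X,L^k)$.

For holomorphic $s_k$, apply the mean value inequality to the function $\psi$ of Lemma 4. It gives $\sup|s_k|\le Ck^{n/2}\|s_k\|$. By Lemma 4, the quotient in (4) then maps injectively to $\Gamma(X,\mathcal M)$.

The map is onto because of the Kodaira–Hörmander estimate
$$\|s-\Pi_ks\|\le Ck^{-1/2}\|\bar\partial s\|\qquad(k\gg0).$$
Indeed, if $s$ represents a section of $\mathcal M$, then $s-\Pi_ks$ is tempered and has norm $O(k^{-\infty})$. By interpolation with the bounds on its derivatives, it lies in $S^\infty$.

To identify the action we use a higher order form of Tuynman's lemma; compare [5, 15]. Euler's identity gives
$$O_f=O_f^{[0]}+p_iR^i,\qquad R^i=\sum_{m\ge1}\frac1m\,\frac{\partial O_f^{[m]}}{\partial p_i}.$$
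Here $R=R^i\partial_{z^i}$ is a global $\mathcal W$-valued vector field.

The operator $D_F^{1,0}=\nabla^{1,0}-dz^j\partial_{y^j}$ preserves the degree in $p$ and commutes with the fibre derivative in $p$. So $D_F^{1,0}R=0$, and $\Theta=R\,\Psi_s$ satisfies $D_B^{1,0}\Theta=0$. Put $\Theta_0=\Theta|_{y=0}$. At $y=0$ the last equation reads
$$\partial_{y^j}\Theta^i\big|_{y=0}=\nabla_j\Theta_0^i,$$
where $\nabla$ now includes the Chern connection of $L^k$. Therefore
$$f\cdot s=fs+\hbar\,\nabla_i\Theta_0^i\qquad\text{in }\mathcal G(X).$$

By the divergence theorem on a Kähler manifold, $\nabla_i\Theta_0^i$ is orthogonal to every holomorphic section. Represent $s$ and $f\cdot s$ by holomorphic sequences $s_k$ and $s_k'$. Applying $\Pi_k$ gives
$$s_k'=\Pi_k(fs_k)+O(k^{-\infty})=T_{f,k}s_k+O(k^{-\infty}).$$
This proves (4). ∎
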